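\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,hmargin={2.25cm,2.25cm},vmargin={2cm,2cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ap}{ap}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\Rels}[1]{#1\text{-}\mathbf{Rel}}
\newcommand{\Cats}[1]{#1\text{-}\mathbf{Cat}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\TV}{(\mT,V)}
\newcommand{\relto}{\nrightarrow}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
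\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}

\title{Cartesian closed exact completions without injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Clementino, Hofmann and Ribeiro that
  $\Cats{\TV}$ is weakly cartesian closed and has a cartesian closed exact
  completion. The weak exponential is constructed directly, with no use of
  injective, exponentiable or separated objects. The argument applies to every
  strict topological theory whose quantale is a Heyting algebra, so the four
  additional assumptions of the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Rosick\'y proved in \cite{Ros99} that the category $\Top$ of topological
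spaces, although not cartesian closed, is \emph{weakly cartesian closed}: for
all objects $X,Y$ there is a morphism $\ev:W\times X\to Y$ such that every
$f:Z\times X\to Y$ equals $\ev\cdot(q\times 1_X)$ for at least one $q:Z\to W$.
He deduced that the exact completion of $\Top$ is cartesian closed. Clementino,
Hofmann and Ribeiro extended both results to the category $\Cats{\TV}$ given by
a strict topological theory whose quantale $V$ is a Heyting algebra, under four
further conditions on $\mT$ and $V$ \cite[Assumptions~5.5 and
Theorem~6.3]{CHR20}. Their theorem covers metric, probabilistic metric,
approach and bitopological spaces.

Their proof, like Rosick\'y's, goes through injective objects. It establishes a
criterion for exponentiability, and verifies it for injective $\TV$-categories
by means of representability and an action of $V$. The Yoneda embedding then
yields weak exponentials of separated objects, and the general case follows
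from the separated reflection and extensivity. Ribeiro \cite{Rib18} gives an
axiomatic version, again based on exponentiability of injectives, and obtains
local cartesian closedness from the following result of Carboni and Rosolini
\cite[Theorem~3.3]{CR00}. (See also \cite{Emm20}; weak dependent products are
recalled in Section~\ref{sec:wcc}.)

\begin{theorem}\label{th:CR}
  If a category $\catC$ has finite limits and weak dependent products, then its
  exact completion is locally cartesian closed.
\end{theorem}

Here we construct $W$ in one step. Let $F$ be the set of all maps $X\to Y$.
Given $f:Z\times X\to Y$ and $z\in Z$, we record only two things: the map
$f(z,-)\in F$, and the image in $F$ of the convergence to $z$, which is a map
$TF\to V$. However large $Z$ is, these records lie in the set $F\times V^{TF}$.
The records that occur form a $\TV$-category, and this is the weak exponential.
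None of the four conditions is needed. We neither use nor reprove the auxiliary
result that injectives are exponentiable \cite[Theorem~5.8]{CHR20}; it is false
in the present generality (Examples~\ref{ex:new}).

The ingredients have precedents. The structure we put on $W$ is an extension
with respect to Kleisli convolution, which is how Hofmann describes the
structure of presheaf $\TV$-categories in \cite[Section~1]{Hof11}. For $\Top$ a
record is a point together with a filter, and such pairs appear in the
comparison of filter spaces with equilogical spaces made by Heckmann
\cite{Hec98}, following Hyland. Shrinking $Z$ by means of an invariant with
values in a fixed set is also the last step of \cite[Theorem~6.3]{CHR20},
following \cite{Ros99}. There the invariant comes from a weak exponential
already built for separated objects, whereas ours is read off from $Z$ and $f$.

Section~\ref{sec:setting} fixes the setting and recalls, with proofs, the rules
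of calculation we need. Section~\ref{sec:fact} contains the construction. In
Section~\ref{sec:wcc} we deduce that $\Cats{\TV}$ is weakly cartesian closed
(Theorem~\ref{th:wcc}) and, using Theorem~\ref{th:CR}, that its exact
completion is locally cartesian closed (Theorem~\ref{th:ex}). The last section
gives examples, and shows that the Heyting condition cannot be omitted.

\section{The setting of $\TV$-categories}
\label{sec:setting}

Let \emph{$V=(V,\otimes,k)$ be a commutative unital quantale which is a Heyting
algebra}; thus both $\otimes$ and $\wedge$ distribute over arbitrary suprema. A
\emph{$V$-relation} $r:X\relto Y$ is a map $X\times Y\to V$. These form a
category $\Rels{V}$, ordered pointwise, with composition and transposition
\[
  (s\cdot r)(x,z)=\bigvee_{y}r(x,y)\otimes s(y,z),\qquad r^\circ(y,x)=r(x,y).
\]
A map $f$ is regarded as the $V$-relation with value $k$ on its graph and
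$\bot$ elsewhere; it satisfies $f\cdot f^\circ\le 1$. For maps $f:X\to Y$ and
$\varphi:X\to V$ we put $(f_!\varphi)(y)=\bigvee_{f(x)=y}\varphi(x)$.

As in \cite[Sections~5--7]{CHR20}, we work with a \emph{strict topological
theory} $(\mT,V,\xi)$ in the sense of \cite{Hof07}. This means:
\begin{itemize}
\item[--] $\mT=(T,m,e)$ is a monad on $\Set$ satisfying (BC): $T$ sends
  pullbacks to weak pullbacks, and each naturality square of $m$ is a weak
  pullback;
\item[--] $\xi:TV\to V$ is a $\mT$-algebra structure for which
  $\otimes:V\times V\to V$ and $k:1\to V$ are homomorphisms;
\item[--] the operation sending $\varphi:X\to V$ to
  $\hat\varphi=\xi\cdot T\varphi:TX\to V$ is monotone and satisfies
  $\widehat{f_!\varphi}=(Tf)_!\hat\varphi$.
\end{itemize}
One extends $T$ to $V$-relations $r:X\relto Y$ by
$Tr=\langle T\pi_X,T\pi_Y\rangle_!\,\hat r$. We use $\xi$ only through the
following standard fact from \cite{Hof07}, whose proof we include for
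completeness.

\begin{lemma}\label{lem:ext}
  $T:\Rels{V}\to\Rels{V}$ is a monotone functor which extends $T:\Set\to\Set$
  and commutes with transposition. Moreover,
  $TTr\cdot m_X^\circ=m_Y^\circ\cdot Tr$ for every $r:X\relto Y$.
\end{lemma}

\begin{proof}
  Monotonicity and $T(r^\circ)=(Tr)^\circ$ are clear. By the last axiom,
  \begin{equation}\label{eq:span}
    r=\langle f,g\rangle_!\,\varphi\quad\text{implies}\quad
    Tr=\langle Tf,Tg\rangle_!\,\hat\varphi .
  \end{equation}
  Taking $f=1$ and $\varphi$ constant at $k$ shows that the two meanings of
  $Tg$ agree for a map $g$.

  Let $r:X\relto Y$ and $s:Y\relto Z$. Apply \eqref{eq:span} to
  $\varphi(x,y,z)=r(x,y)\otimes s(y,z)$. As $\otimes$ is a homomorphism,
  $T(s\cdot r)(\fx,\fz)$ is the supremum of $\hat r(\fv)\otimes\hat s(\fw)$
  over those $\fv\in T(X\times Y)$ above $\fx$ and $\fw\in T(Y\times Z)$ above
  $\fz$ which come from a common element of $T(X\times Y\times Z)$. By (BC),
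  the last condition says that $\fv$ and $\fw$ have the same image in $TY$. So
  the supremum is $(Ts\cdot Tr)(\fx,\fz)$.

  Finally, \eqref{eq:span} and $\xi\cdot T\xi=\xi\cdot m_V$ give
  $TTr=\langle TT\pi_X,TT\pi_Y\rangle_!(\hat r\cdot m_{X\times Y})$. Hence
  $(TTr\cdot m_X^\circ)(\fx,\mathfrak{Y})$ is the supremum of $\hat r(\fw)$
  over those $\fw\in T(X\times Y)$ above $\fx$ which equal
  $m_{X\times Y}(\fW)$ for some $\fW$ above $\mathfrak{Y}\in TTY$. By (BC), the
  last condition says that $T\pi_Y(\fw)=m_Y(\mathfrak{Y})$. So the supremum is
  $Tr(\fx,m_Y(\mathfrak{Y}))=(m_Y^\circ\cdot Tr)(\fx,\mathfrak{Y})$.
\end{proof}

The \emph{Kleisli convolution} of $r:TX\relto Y$ and $s:TY\relto Z$ is
\[
  s\circ r=s\cdot Tr\cdot m_X^\circ:TX\relto Z.
\]
It is monotone in $r$ and preserves suprema in $s$. By Lemma~\ref{lem:ext} and
the monad laws it is associative,
\[
  t\circ(s\circ r)=t\cdot Ts\cdot TTr\cdot m_{TX}^\circ\cdot m_X^\circ
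  =t\cdot Ts\cdot m_Y^\circ\cdot Tr\cdot m_X^\circ=(t\circ s)\circ r,
\]
and, for every map $p:Y\to X$,
\begin{equation}\label{eq:unit}
  s\circ(e_X\cdot p)^\circ=s\cdot(m_X\cdot Te_X\cdot Tp)^\circ=s\cdot(Tp)^\circ.
\end{equation}

A \emph{$\TV$-category} $(X,a)$ is a set $X$ with a $V$-relation
$a:TX\relto X$ which is \emph{reflexive}, $k\le a(e_X(x),x)$ for all $x$, and
\emph{transitive}, $a\circ a\le a$. A \emph{$\TV$-functor} $f:(X,a)\to(Y,b)$ is
a map with $a(\fx,x)\le b(Tf(\fx),f(x))$ for all $\fx$ and $x$; equivalently,
$f\cdot a\cdot(Tf)^\circ\le b$. Limits in the resulting category $\Cats{\TV}$
are formed in $\Set$ and carry the infimum of the structures induced by the
projections \cite{CH03,CT03}. In particular, a product $Z\times X$ or a
pullback $Z\times_BX$ of $(Z,c)$ and $(X,a)$ has the structure
\begin{equation}\label{eq:prod}
  (\fv,(z,x))\longmapsto c(T\pi_Z(\fv),z)\wedge a(T\pi_X(\fv),x).
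\end{equation}

\section{Maps into a set factor through a single $\TV$-category}
\label{sec:fact}

In the next statement $F$ carries no structure, and $I$ may be a proper class.

\begin{proposition}\label{prop:key}
  Let $F$ be a set and, for each $i\in I$, let $(Z_i,c_i)$ be a $\TV$-category
  and $p_i:Z_i\to F$ a map. Then there are a $\TV$-category $(W,d)$, a map
  $p:W\to F$ and jointly surjective $\TV$-functors $q_i:Z_i\to W$ such that
  $p\cdot q_i=p_i$ and
  \begin{equation}\label{eq:key}
    d(\fw,q_i(z))\le
    \bigvee\{c_i(\fz,z)\mid\fz\in TZ_i,\ Tp_i(\fz)=Tp(\fw)\}
  \end{equation}
  for all $i\in I$, $z\in Z_i$ and $\fw\in TW$.
\end{proposition}

\begin{proof}
  Put $r_i=c_i\cdot(Tp_i)^\circ:TF\relto Z_i$, so that the right-hand side of
  \eqref{eq:key} is $r_i(Tp(\fw),z)$. Define
  \[
    q_i(z)=(p_i(z),\,r_i(-,z))\in F\times V^{TF},
  \]
  and let $W$ be the subset of $F\times V^{TF}$ consisting of all the $q_i(z)$.
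  Let $p:W\to F$ be the first projection, and define $r:TF\relto W$ by
  $r(\fp,(h,\varphi))=\varphi(\fp)$. Then $p\cdot q_i=p_i$ and
  $q_i^\circ\cdot r=r_i$. Since $-\circ r$ preserves suprema, there is a
  \emph{largest} $d:TW\relto W$ with
  \[
    d\circ r\le r.
  \]

  \emph{$d$ is transitive.} We have
  $(d\circ d)\circ r=d\circ(d\circ r)\le d\circ r\le r$, so $d\circ d\le d$.

  \emph{Each $q_i$ is a $\TV$-functor, and $d$ is reflexive.} By
  \eqref{eq:unit}, $r_i=c_i\circ(e_F\cdot p_i)^\circ$, so transitivity of $c_i$
  gives $c_i\circ r_i\le r_i$. Therefore
  \[
    (q_i\cdot c_i\cdot(Tq_i)^\circ)\circ r
    =q_i\cdot c_i\cdot T(q_i^\circ\cdot r)\cdot m_F^\circ
    =q_i\cdot(c_i\circ r_i)\le q_i\cdot r_i=q_i\cdot q_i^\circ\cdot r\le r,
  \]
  and so $q_i\cdot c_i\cdot(Tq_i)^\circ\le d$. In particular, every point
  $w=q_i(z)$ of $W$ satisfies $k\le c_i(e_{Z_i}(z),z)\le d(e_W(w),w)$.

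  \emph{Inequality \eqref{eq:key} holds.} Every $w=q_i(z)$ also satisfies
  \[
    k\le c_i(e_{Z_i}(z),z)\le r_i(e_F(p_i(z)),z)=r(e_F(p(w)),w).
  \]
  Thus $(e_F\cdot p)^\circ\le r$, and \eqref{eq:unit} yields
  \[
    d\cdot(Tp)^\circ=d\circ(e_F\cdot p)^\circ\le d\circ r\le r.
  \]
  Hence $d(\fw,q_i(z))\le r(Tp(\fw),q_i(z))=r_i(Tp(\fw),z)$.
\end{proof}

\section{$\Cats{\TV}$ has weak exponentials}
\label{sec:wcc}

We now apply the proposition to the transposes of all $\TV$-functors
$Z\times X\to Y$ at once.

\begin{theorem}\label{th:wcc}
  For every strict topological theory $(\mT,V,\xi)$ in which $V$ is a Heyting
  algebra, $\Cats{\TV}$ is weakly cartesian closed.
\end{theorem}

\begin{proof}
  Let $(X,a)$ and $(Y,b)$ be $\TV$-categories, $F$ the set of all maps
  $X\to Y$, and $\ap:F\times X\to Y$ the map $(h,x)\mapsto h(x)$. Each
  $\TV$-functor $f:(Z,c)\times(X,a)\to(Y,b)$ gives a map $p_f:Z\to F$,
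  $z\mapsto f(z,-)$. Apply Proposition~\ref{prop:key} to all these maps, and
  put
  \[
    \ev=\ap\cdot(p\times 1_X):W\times X\to Y.
  \]
  Then $\ev\cdot(q_f\times 1_X)=\ap\cdot(p_f\times 1_X)=f$ for every $f$, so it
  remains to show that $\ev$ is a $\TV$-functor.

  Let $\fq\in T(W\times X)$ have projections $\fw\in TW$ and $\fx\in TX$, and
  let $(w,x)\in W\times X$. Choose $f$ and $z$ with $w=q_f(z)$. We must prove
  $d(\fw,w)\wedge a(\fx,x)\le b(T\!\ev(\fq),f(z,x))$. By \eqref{eq:key}, and
  since $\wedge$ distributes over suprema, it suffices to prove
  \begin{equation}\label{eq:goal}
    c(\fz,z)\wedge a(\fx,x)\le b(T\!\ev(\fq),f(z,x))
  \end{equation}
  for each $\fz\in TZ$ with $Tp_f(\fz)=Tp(\fw)$. The square
  \[
    \xymatrix@C=4em{Z\times X\ar[r]^{p_f\times 1_X}\ar[d]_{\pi_Z}
      & F\times X\ar[d]^{\pi_F}\\ Z\ar[r]_{p_f} & F}
  \]
  is a pullback of sets, and $\fz$ and $T(p\times 1_X)(\fq)$ have the same
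  image in $TF$. By (BC) there is $\fv\in T(Z\times X)$ with
  \[
    T\pi_Z(\fv)=\fz,\qquad T(p_f\times 1_X)(\fv)=T(p\times 1_X)(\fq).
  \]
  Applying $T\pi_X$ and $T\!\ap$ to the second equation gives $T\pi_X(\fv)=\fx$
  and $Tf(\fv)=T\!\ev(\fq)$. So \eqref{eq:goal} is the functoriality of $f$ at
  $\fv$ and $(z,x)$.
\end{proof}

To reach the exact completion we run the same argument over a base. Given
morphisms $g:Y\to X$ and $t:X\to B$, consider the pairs of morphisms
\[
  (s:Z\to B,\ f:Z\times_BX\to Y)\qquad\text{with}\qquad g\cdot f=\pi_X.
\]
A \emph{weak dependent product} of $g$ along $t$ is such a pair
$(\omega:W\to B,\ \ev)$ with the property that every pair $(s,f)$ has the form
$(\omega\cdot q,\ \ev\cdot(q\times_B1_X))$ for some $q:Z\to W$.

\begin{theorem}\label{th:ex}
  Under the hypotheses of Theorem~\ref{th:wcc}, $\Cats{\TV}$ has weak dependent
  products. Its exact completion is therefore locally cartesian closed, and in
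  particular cartesian closed.
\end{theorem}

\begin{proof}
  Let $F$ be the set of all $(\beta,h)$, where $\beta\in B$ and
  $h:t^{-1}(\beta)\to Y$ is a map with $g(h(x))=x$ for all $x$. It comes with
  the projection $\sigma:F\to B$ and the map $\ap:F\times_BX\to Y$,
  $((\beta,h),x)\mapsto h(x)$. Each pair $i=(s,f)$ gives a map $p_i:Z\to F$,
  $z\mapsto(s(z),f(z,-))$. Apply Proposition~\ref{prop:key} to all these maps,
  and put $\omega=\sigma\cdot p$ and $\ev=\ap\cdot(p\times_B1_X)$. Then
  $g\cdot\ev=\pi_X$, $\omega\cdot q_i=s$ and $\ev\cdot(q_i\times_B1_X)=f$.

  Write $b'$ for the structure of $B$. If $Tp_i(\fz)=Tp(\fw)$, then
  $Ts(\fz)=T\omega(\fw)$, so functoriality of $s$ gives
  $c_i(\fz,z)\le b'(T\omega(\fw),\omega(q_i(z)))$. By \eqref{eq:key}, $\omega$
  is a $\TV$-functor. So is $\ev$, by the second paragraph of the previous
  proof with $\times_B$ in place of $\times$: the structures are still given by
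  \eqref{eq:prod}, and the square is still a pullback because
  $\sigma\cdot p_i=s$. The last assertion follows from Theorem~\ref{th:CR}.
\end{proof}

\section{Examples}
\label{sec:examples}

Theorems~\ref{th:wcc} and~\ref{th:ex} apply to all the theories of
\cite[Section~7]{CHR20}, with no further conditions to check. The identity
monad gives ordered sets and metric, ultrametric and probabilistic metric
spaces. The ultrafilter monad gives topological, approach, non-Archimedean
approach and bitopological spaces. The free monoid monad gives multi-ordered
sets, and the monad $-\times H$, for a monoid $H$, gives $H$-labelled ordered
sets.

Two cases illustrate the points $q_f(z)=(h,\varphi)$ of the weak exponential.
In $\Top$, $\varphi$ is the set of ultrafilters on $F$ which refine the image
under $p_f$ of the neighbourhood filter of $z$. In $\Met=\Cats{P_+}$, where
$P_+=([0,\infty],\ge,+,0)$, the number $\varphi(g)$ is the distance from the
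fibre $p_f^{-1}(g)$ to $z$, and
\[
  d((h,\varphi),(h',\varphi'))=
  \inf\{u\mid\varphi'(g)\le\varphi(g)+u\text{ for all }g\in F\}
\]
in the usual order of $[0,\infty]$.

\begin{examples}\label{ex:new}
  Our theorems also cover the following theories, for which
  \cite[Assumptions~5.5]{CHR20} fail.
  \begin{enumerate}
  \item For the free monoid monad, $\xi(v_1,\dots,v_n)=v_1\otimes\dots\otimes
    v_n$ defines a strict topological theory over every $V$
    \cite[Examples~1.1]{Hof11}. Hence \emph{the category of
    multi-$V$-categories is weakly cartesian closed} whenever $V$ is a Heyting
    algebra. In \cite{CHR20} this is obtained for $\otimes=\wedge$. For
    $V=P_+$, the assumption $T(r\otimes u)=Tr\otimes u$ made there fails on
    words of length two.
  \item Take the identity monad and the subquantale
    $V=\{0,2,4,5,6,\dots,\infty\}$ of $P_+$, which is a complete chain. The
    assumption
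    \[
      w\wedge(u\otimes v)=
      \bigvee\{u'\otimes v'\mid u'\le u,\ v'\le v,\ u'\otimes v'\le w\}
    \]
    fails for $u=v=2$ and $w=5$, where its two sides are $5$ and $6$. It is
    equivalent to exponentiability of all injective $V$-categories
    \cite[Theorem~5.3]{HR13}. So \emph{$\Cats{V}$ is weakly cartesian closed
    although some of its injective objects are not exponentiable.}
  \end{enumerate}
\end{examples}

Finally, the Heyting condition is needed already for the identity monad.

\begin{proposition}
  Let $V$ be any commutative unital quantale. Then $\Cats{V}$ is weakly
  cartesian closed if, and only if, $V$ is a Heyting algebra.
\end{proposition}

\begin{proof}
  Sufficiency is a case of Theorem~\ref{th:wcc}. For necessity, take $v\in V$
  and a non-empty family $(u_j)_{j\in J}$ in $V$. Write $2_u$ for the
  $V$-category $\{0,1\}$ whose structure is $k$ on the diagonal, $u$ at $(0,1)$
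  and $\bot$ at $(1,0)$. Let $X=2_v$, and let $Y=(\{0,1\}^2,b)$ with
  $b=\bigvee_jb_j$, where $b_j$ is the structure of $2_{u_j}\times X$. This is
  a $V$-category because, for any $y,y',y''$, at least one of $b_j(y,y')$ and
  $b_j(y',y'')$ is independent of $j$.

  Let $\ev:(W,d)\times X\to Y$ be a weak exponential, and choose a set $A$ with
  $|A|>|W\times J|$. Give $Z=A\sqcup J^A$ the $V$-category structure which is
  $k$ on the diagonal, $u_{\gamma(\alpha)}$ at
  $(\alpha,\gamma)\in A\times J^A$, and $\bot$ elsewhere. Let $l:Z\to\{0,1\}$
  send $A$ to $0$ and $J^A$ to $1$. Then $l\times 1_X:Z\times X\to Y$ is a
  $V$-functor, so it equals $\ev\cdot(q\times 1_X)$ for a $V$-functor
  $q:Z\to W$. By the choice of $A$, there are $w\in W$ and $\gamma\in J^A$ such
  that $\gamma$ maps $A\cap q^{-1}(w)$ onto $J$. Hence $u_j\le d(w,q(\gamma))$
  for all $j$, and
  \[
    \Bigl(\bigvee_ju_j\Bigr)\wedge v\le b(\ev(w,0),\ev(q(\gamma),1))
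    =b((0,0),(1,1))=\bigvee_j(u_j\wedge v).\qedhere
  \]
\end{proof}

\end{document}
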